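\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\rG}{{\rm G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Well-posedness of the heterotic $\rG_2$ flow]{A short proof of well-posedness for the\\ heterotic $\rG_2$ flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Garcia-Fernandez, Moreno, Payne and Streets that the generic heterotic $\rG_2$ flow has a unique short-time solution for conformally coclosed initial data, in the full parameter range $C<-\frac13$. We add to the flow a large multiple of two terms, one tangent to the diffeomorphism orbits and one vanishing on closed forms. The resulting system is strongly parabolic on all four-forms and preserves closedness. Its parabolicity comes down to evaluating one quadratic form on one subspace. The proof needs neither the Nash--Moser theorem nor any curvature identity.
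\end{abstract}

\maketitle

\section{Introduction}

Flows of closed or coclosed $\rG_2$-structures fail to be parabolic for two reasons: they commute with diffeomorphisms, and their symbols are only well behaved on closed forms. For the Laplacian flow \cite{Bryant}, Bryant--Xu \cite{BX} overcame this with a specially chosen DeTurck vector field and the Nash--Moser theorem. Grigorian \cite{Grigorian} found that the symbol of the Laplacian coflow has the wrong sign in one direction, corrected it with a scalar torsion term, and treated the modified coflow by the same method. Bedulli--Vezzoni \cite{BV} later derived both results from Hamilton's existence theorem for flows with an integrability condition \cite[Theorem 5.1]{Hamilton82}, which again rests on Nash--Moser. Xu--Ye \cite{XY} avoided Nash--Moser for the Laplacian flow by building a parabolic theory for closed forms.

This note concerns a flow of conformally coclosed $\rG_2$-structures due to Garcia-Fernandez, Moreno, Payne and Streets \cite{GMPS}; a related flow was studied independently by Karigiannis, Picard and Suan \cite{KPS}. Let $\varphi$ be a $\rG_2$-structure with metric $g$, dual four-form $\psi$ and torsion forms $\tau_i$, and put
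\[
H_\varphi=\frac16\tau_0\varphi-\tau_1\hk\psi-\tau_3.
\]
For constants $C,\gamma,\sigma\in\bR$, the \emph{generic heterotic $\rG_2$ flow} evolves $\varphi$ and a function $\phi$, the \emph{dilaton}, by
\begin{gather}\label{eq:flow}
\begin{split}
\frac{\partial}{\partial t}\left(e^{-4\phi}\psi\right)&=-dH_\varphi+\frac74C\,d(\tau_0\varphi),\\
\frac{\partial}{\partial t}\phi&=e^{4\phi}\left(\Delta_g\phi-\gamma|d\phi|^2+\frac14|\tau_3|^2-\sigma\tau_0^2\right),
\end{split}
\end{gather}
where $\Delta_g=\operatorname{tr}_g\nabla^2$. We give a new proof of its well-posedness, which is \cite[Theorems 1.1 and 4.8]{GMPS}. Throughout, compact manifolds have no boundary and solutions are smooth up to $t=0$.

\begin{thm}[cf.\ Theorem \ref{thm:STE}]\label{thm:main}
Fix $C<-\frac13$ and $\gamma,\sigma\in\bR$. On a compact seven-manifold $M$, let $\varphi_0$ be a $\rG_2$-structure and $\phi_0$ a smooth function with $d(e^{-4\phi_0}\psi_0)=0$. Then for some $\epsilon>0$ the flow \eqref{eq:flow} has exactly one solution $(\varphi_t,\phi_t)$, $t\in[0,\epsilon)$, starting at $(\varphi_0,\phi_0)$, and $d(e^{-4\phi_t}\psi_t)=0$ along it.
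\end{thm}

The proof in \cite{GMPS} rescales the flow conformally and expresses $dH_\varphi$ through the Ricci tensor by a formula of Ivanov--Stanchev. It then computes the linearization in components, selects a vector field cancelling the unwanted terms, and applies Hamilton's theorem. For $C=-\frac43$, Li--Li--Miao \cite{LLM} have since given another proof of uniqueness, by an energy method based on the evolution of curvature and torsion.

The idea here is to dominate the unwanted terms instead of cancelling them. Write $\Psi=e^{-4\phi}\psi$. To the equation for $\Psi$ we add
\[
d(V\hk\Psi)-N\,d_0^\star d\Psi,\qquad\text{where}\quad V\hk\Psi_0=-N\,\pi_7^0\,d_0^\star\Psi.
\]
The label $0$ refers to the initial data, and $N$ is a large constant. Both terms have nonnegative symbol. So the symbol of the flow itself matters only on their common kernel, where a few lines of algebra show that it is a positive multiple of
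\[
|\chi_{27}|^2-\left(C+\tfrac13\right)|\chi_7|^2.
\]
The new system is therefore strongly parabolic, and an integration by parts shows that it keeps $\Psi$ closed. The only existence theorem we use is the standard one for strongly parabolic systems.

The ingredients have precedents. The gauge argument is that of DeTurck \cite{DeTurck} and Hamilton \cite{Hamilton95}. Weiss--Witt \cite{WW} fixed the gauge for a different flow of $\rG_2$-structures with the adjoint of the Lie derivative, and our $V$ and Lemma \ref{lem:gauge} follow them. Hamilton \cite{Hamilton82} completes the \emph{linearized} equation by a term $L^*L$, where $L$ is the integrability condition; we do this for the nonlinear equation, with $L=d$ and a fixed metric. Lemma \ref{lem:algebra} is a symbol-level, four-form analogue of Hitchin's analysis of the volume functional transverse to the diffeomorphism orbits \cite{Hitchin}, and the choice of $N$ is Finsler's lemma \cite{Finsler}. The contribution of this note is to combine these so that the full symbol never has to be computed.

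\section{Preliminaries in \texorpdfstring{$\rG_2$}{G2}-geometry}

The facts recalled without proof in this section can be found in \cite{Bryant}.

\subsection{Linear \texorpdfstring{$\rG_2$}{G2}-geometry}

Let $\varphi$ be a $\rG_2$-structure, with Hodge star $\star$ and $\psi=\star\varphi$. We use its metric to identify vectors with covectors, so that $\xi\hk$ is the adjoint of $\xi\wedge$. For $k=3,4$ there are orthogonal splittings $\Lambda^k=\Lambda^k_1\oplus\Lambda^k_7\oplus\Lambda^k_{27}$, interchanged by $\star$, with
\[
\Lambda^3_1=\bR\varphi,\qquad \Lambda^3_7=\{X\hk\psi\},\qquad \Lambda^4_1=\bR\psi,\qquad \Lambda^4_7=\{\eta\wedge\varphi\}.
\]
We write $\pi_l$ for the projections and abbreviate $\chi_l=\pi_l\chi$.

The group $\rG_2$ is transitive on unit covectors. Hence any unit covector $\xi$ is the last member $e^7$ of an orthonormal coframe in which
\begin{equation}\label{eq:normal}
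\varphi=\omega\wedge\xi+\rho_+,\qquad \psi=\tfrac12\omega^2+\rho_-\wedge\xi,
\end{equation}
where $\omega=e^{12}+e^{34}+e^{56}$ and $\rho_++i\rho_-=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)$. In particular $|\varphi|^2=7$ and $|\xi\wedge\varphi|=2$, so $\eta\mapsto\eta\wedge\varphi$ is twice an isometry onto $\Lambda^4_7$. The stabilizer of $\psi$ in $\GL^+(7,\bR)$ is $\rG_2\subset\mathrm{SO}(7)$.

\begin{lemma}\label{lem:algebra}
Let $\xi$ be a unit covector.
\begin{enumerate}
\item If $X\neq0$, then $\xi\wedge(X\hk\psi)\neq0$.
\item If $\chi\in\Lambda^4$ satisfies $\xi\wedge\chi=0$ and $\pi_7(\xi\hk\chi)=0$, then $\chi_1=0$ and $\chi_7\in\bR\,\xi\wedge\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\xi\wedge(X\hk\psi)$ is the infinitesimal action on $\psi$ of the endomorphism $\xi\otimes X$. This endomorphism has rank one, so it is not skew-symmetric and does not lie in $\mathfrak g_2$.

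(2) Put $\beta=\xi\hk\chi$. Then $\chi=\xi\wedge\beta$, $\xi\hk\beta=0$ and $\beta\perp\Lambda^3_7$. Thus $\ip{\chi}{\psi}=\ip{\beta}{\xi\hk\psi}=0$. Given $\eta\perp\xi$, choose $X\perp\xi$ with $X\hk\omega=\eta$. By \eqref{eq:normal}, $X\hk\psi$ equals $\eta\wedge\omega$ plus a form divisible by $\xi$, and such forms are orthogonal to $\beta$. Therefore
\[
\ip{\chi}{\eta\wedge\varphi}=\ip{\beta}{\xi\hk(\eta\wedge\varphi)}=-\ip{\beta}{\eta\wedge\omega}=-\ip{\beta}{X\hk\psi}=0.
\]
As this holds for all $\eta\perp\xi$, the form $\chi_7$ is a multiple of $\xi\wedge\varphi$.
\end{proof}

\subsection{Variation and torsion of \texorpdfstring{$\rG_2$}{G2}-structures}

Once an orientation is fixed, $\varphi\mapsto\psi$ is a fibrewise diffeomorphism onto an open subbundle $\Lambda^4_+\subset\Lambda^4$. The derivative of its inverse is (cf.\ \cite[Lemma 20]{Hitchin})
\begin{equation}\label{eq:variation}
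\dot\varphi=\star\left(\tfrac34\pi_1+\pi_7-\pi_{27}\right)\dot\psi.
\end{equation}
Indeed, by equivariance any variation $(\dot\varphi,\dot\psi)$ is the infinitesimal action of an endomorphism on $(\varphi,\psi)$. The identity gives $(3\varphi,4\psi)$. Skew endomorphisms give the components of type $7$, and their action commutes with $\star$. Traceless symmetric ones give the components of type $27$, and their action anticommutes with $\star$.

The torsion forms appearing in \eqref{eq:flow} are defined by the type decomposition
\[
d\varphi=\tau_0\psi+3\tau_1\wedge\varphi+\star\tau_3,\qquad \tau_3\in\Lambda^3_{27}.
\]
They are linear in $d\varphi$, with coefficients depending smoothly on $\varphi$. The first equation of \eqref{eq:flow} has right-hand side $dh$, where
\[
h:=-H_\varphi+\tfrac74C\tau_0\varphi=\left(\tfrac74C-\tfrac16\right)\tau_0\varphi+\tau_1\hk\psi+\tau_3.
\]
Since $\star d\varphi\equiv\tau_0\varphi+\tau_3$ modulo $\Lambda^3_7$ and $7\tau_0=\ip{\star d\varphi}{\varphi}$, we have
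\begin{equation}\label{eq:h}
h=\star d\varphi+\tfrac14\left(C-\tfrac23\right)\ip{\star d\varphi}{\varphi}\,\varphi+Y\hk\psi
\end{equation}
for a vector field $Y$, linear in $d\varphi$, whose value we will not need.

\section{Short-time existence}

For a differential operator $Q$ of order $r$, we denote by $\Sigma_\xi(Q)$ the principal symbol of its linearization at a given section. It is obtained by keeping the terms of order $r$ and replacing $\partial_j$ by $\xi_j$. Thus $d$, $d^\star$ and $\Delta_g$ have symbols $\xi\wedge$, $-\xi\hk$ and $|\xi|^2$. We use the following standard result; see \cite[Theorem 4.51]{Aubin}, and \cite[Theorem 1.1]{Huang} for a detailed proof.

\begin{thm}\label{thm:standard}
Let $v_0$ be a smooth section of a vector bundle $E$ over a compact manifold, and let
\[
Q_t(v)=a^{ij}(x,t,v,\nabla v)\nabla_i\nabla_jv+b(x,t,v,\nabla v),
\]
with $a^{ij}$ and $b$ smooth for small $t\geq0$ and $(v,\nabla v)$ near $(v_0,\nabla v_0)$. Suppose that $\partial_tv=Q_t(v)$ is \emph{strongly parabolic at $v_0$}: for some metric on $E$, the symbol at $v_0$ satisfies $\ip{\Sigma_\xi(Q_0)w}{w}>0$ whenever $\xi\neq0$ and $w\neq0$. Then there is a smooth solution with initial value $v_0$ on some interval $[0,\epsilon)$, and any two such solutions agree for small $t$.
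\end{thm}

\subsection{A strongly parabolic extension}

Let $(\varphi_0,\phi_0)$ be as in Theorem \ref{thm:main}, and orient $M$ by $\varphi_0$. We take as unknown the section
\[
u=(\Psi,\phi),\qquad \Psi=e^{-4\phi}\psi,
\]
of $\Lambda^4_+\times\bR$, which determines $\varphi$ pointwise. Writing $k$ for the right-hand side of the dilaton equation, \eqref{eq:flow} becomes
\begin{equation}\label{eq:P}
\partial_tu=P(u):=(dh,k),\qquad u(0)=u_0=(\Psi_0,\phi_0).
\end{equation}
The operator $P$ is quasilinear of second order, is defined whether or not $\Psi$ is closed, and commutes with pull-back by orientation-preserving diffeomorphisms. Since $\partial_t\Psi$ is exact, every solution of \eqref{eq:P} has $d\Psi=0$.

\begin{defn}
Let $d_0^\star$ and $\pi_7^0$ be the codifferential and projection of $\varphi_0$, and let $N>0$. For a four-form $\Psi$, define the vector field $V=V(\Psi)$ by
\[
V\hk\Psi_0=-N\,\pi_7^0\,d_0^\star\Psi.
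\]
The \emph{extended flow} is the initial value problem
\begin{gather}\label{eq:ext}
\begin{split}
\partial_t\Psi&=dh+d(V\hk\Psi)-N\,d_0^\star d\Psi,\\
\partial_t\phi&=k+V\hk d\phi,\qquad\qquad u(0)=u_0.
\end{split}
\end{gather}
\end{defn}

This system is also quasilinear of second order. When $d\Psi=0$, Cartan's formula turns it into
\begin{equation}\label{eq:deturck}
\partial_tu=P(u)+\cL_{V(\Psi)}u.
\end{equation}

In the next two results symbols are taken at $u_0$, and $(\chi,f)\in\Lambda^4\oplus\bR$ stands for a variation of $(\Psi,\phi)$. Norms, stars and projections are those of $\varphi_0$.

\begin{lemma}\label{lem:symbol}
If $|\xi|=1$, $\xi\wedge\chi=0$ and $\pi_7(\xi\hk\chi)=0$, then
\[
\ip{\Sigma_\xi(dh)(\chi,0)}{\chi}=e^{4\phi_0}\left(|\chi_{27}|^2-\left(C+\tfrac13\right)|\chi_7|^2\right).
\]
\end{lemma}

\begin{proof}
The variation $(\chi,0)$ gives $\dot\psi=e^{4\phi_0}\chi$. Since $\chi_1=0$ by Lemma \ref{lem:algebra}, formula \eqref{eq:variation} gives $\dot\varphi=e^{4\phi_0}\star(\chi_7-\chi_{27})$. On four-forms $\alpha$ one has $\star(\xi\wedge\star\alpha)=-\xi\hk\alpha$, so
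\[
\Sigma_\xi(\star d\varphi)(\chi,0)=\star(\xi\wedge\dot\varphi)=e^{4\phi_0}\zeta,\qquad \zeta:=\xi\hk(\chi_{27}-\chi_7).
\]
Put $\beta=\xi\hk\chi$. The last term of \eqref{eq:h} contributes to $\Sigma_\xi(h)$ an element of $\Lambda^3_7$, which is orthogonal to $\beta$. Hence
\[
\ip{\Sigma_\xi(dh)(\chi,0)}{\chi}=\ip{\Sigma_\xi(h)(\chi,0)}{\beta}=e^{4\phi_0}\left(\ip{\zeta}{\beta}+\tfrac14\left(C-\tfrac23\right)\ip{\zeta}{\varphi_0}\ip{\varphi_0}{\beta}\right).
\]
Now $\xi\wedge\beta=\chi$, and by Lemma \ref{lem:algebra} the form $\chi_7$ is parallel to $\xi\wedge\varphi_0$, which has length $2$. Therefore
\[
\ip{\zeta}{\beta}=|\chi_{27}|^2-|\chi_7|^2,\qquad \ip{\zeta}{\varphi_0}\ip{\varphi_0}{\beta}=-\ip{\chi_7}{\xi\wedge\varphi_0}^2=-4|\chi_7|^2.
\]
The coefficient of $|\chi_7|^2$ is thus $-1-(C-\frac23)=-(C+\frac13)$.
\end{proof}

\begin{prop}\label{prop:parabolic}
If $C<-\frac13$ and $N$ is large, then \eqref{eq:ext} is strongly parabolic at $u_0$ for the bundle metric $|\chi|^2+Nf^2$.
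\end{prop}

\begin{proof}
The only second derivatives in the dilaton equation are those of $\phi$ in $e^{4\phi}\Delta_g\phi$. So for $|\xi|=1$ the symbol of \eqref{eq:ext} sends $(\chi,f)$ to
\[
\Big(\Sigma_\xi(dh)(\chi,f)+N\,\xi\wedge\pi_7(\xi\hk\chi)+N\,\xi\hk(\xi\wedge\chi),\ e^{4\phi_0}f\Big).
\]
Its inner product with $(\chi,f)$ is $A+NB$, where
\[
A=\ip{\Sigma_\xi(dh)(\chi,f)}{\chi},\qquad B=|\pi_7(\xi\hk\chi)|^2+|\xi\wedge\chi|^2+e^{4\phi_0}f^2.
\]
Regard $A$ and $B$, which do not involve $N$, as continuous functions on the compact set of all $(x,\xi,\chi,f)$ with $|\xi|=1$ and $|\chi|^2+f^2=1$. We have $B\geq0$. Where $B=0$, Lemma \ref{lem:symbol} applies and gives $A>0$, because $\chi=\chi_7+\chi_{27}\neq0$ and $C<-\frac13$. Hence there is $b>0$ with $B\geq b$ on the compact subset $\{A\leq0\}$. For $N>\max|A|/b$ we get $A+NB>0$ everywhere.
\end{proof}

\subsection{Well-posedness via DeTurck's trick}

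Assume $C<-\frac13$ and fix $N$ as in Proposition \ref{prop:parabolic}. For uniqueness we need to put an arbitrary solution into the gauge \eqref{eq:deturck}.

\begin{lemma}\label{lem:gauge}
Let $u_t=(\Psi_t,\phi_t)$ solve \eqref{eq:P}. For small $t$ there is a smooth family of diffeomorphisms $F_t$ with
\begin{equation}\label{eq:gauge}
\partial_tF_t=dF_t\big(V(F_t^*\Psi_t)\big),\qquad F_0=\id,
\end{equation}
and $F_t^*u_t$ solves \eqref{eq:ext}.
\end{lemma}

\begin{proof}
Write $F_t(x)=\exp_x(X_t(x))$, using the metric of $\varphi_0$. For small vector fields $X_t$, equation \eqref{eq:gauge} reads
\[
\partial_tX=(d\exp_x)_X^{-1}\,dF\big(V(F^*\Psi_t)\big),\qquad X_0=0.
\]
This has the form required in Theorem \ref{thm:standard}, since $F^*\Psi_t$ depends on the one-jet of $X$ and $V$ is a linear first-order operator. Up to terms of lower order, the linearization at $t=0$, $X=0$ is
\[
Z\mapsto V(\cL_Z\Psi_0)=V\big(d(Z\hk\Psi_0)\big).
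\]
Identifying $Z$ with $\beta=Z\hk\Psi_0\in\Lambda^3_7$, this operator is $\beta\mapsto-N\pi_7^0d_0^\star d\beta$. Its symbol has quadratic form $N|\xi\wedge\beta|^2$, which is positive definite by Lemma \ref{lem:algebra}(1). So Theorem \ref{thm:standard} provides $F_t$, and $F_t$ is a diffeomorphism for small $t$.

By \eqref{eq:gauge} and the diffeomorphism invariance of $P$, the family $F_t^*u_t$ solves \eqref{eq:deturck}. As $F_t^*\Psi_t$ is closed, it solves \eqref{eq:ext}.
\end{proof}

\begin{thm}\label{thm:STE}
Let $M$ be compact, $C<-\frac13$, $\gamma,\sigma\in\bR$ and $d\Psi_0=0$. Then \eqref{eq:P} has a solution on some interval $[0,\epsilon)$. Every solution has $d\Psi_t=0$, and any two solutions agree wherever both are defined.
\end{thm}

\begin{proof}
\emph{Existence.} By Proposition \ref{prop:parabolic} and Theorem \ref{thm:standard}, the extended flow has a solution $\hat u=(\hat\Psi,\hat\phi)$ on some $[0,\epsilon)$. Applying $d$ to the first equation of \eqref{eq:ext} gives $\partial_td\hat\Psi=-N\,dd_0^\star d\hat\Psi$. In the $L^2$ norm of $\varphi_0$ we therefore have
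\[
\frac{d}{dt}\|d\hat\Psi\|^2=-2N\|d_0^\star d\hat\Psi\|^2\leq0.
\]
Since $d\Psi_0=0$, the form $\hat\Psi_t$ is closed for all $t$, and $\hat u$ solves \eqref{eq:deturck}. Define diffeomorphisms $G_t$, $t\in[0,\epsilon)$, by the ordinary differential equation
\begin{equation}\label{eq:ode}
\partial_tG_t=-V(\hat\Psi_t)\circ G_t,\qquad G_0=\id.
\end{equation}
Then $u_t=G_t^*\hat u_t$ solves \eqref{eq:P}, because
\[
\partial_tu=G^*\big(\partial_t\hat u-\cL_{V(\hat\Psi)}\hat u\big)=G^*P(\hat u)=P(u).
\]
We have already noted that every solution of \eqref{eq:P} has $d\Psi_t=0$.

\emph{Uniqueness.} Let $u'$ be any solution of \eqref{eq:P}, and let $F_t$ be given by Lemma \ref{lem:gauge}. By uniqueness in Theorem \ref{thm:standard}, $F_t^*u'_t=\hat u_t$ for small $t$, so that $\partial_tF_t=dF_t(V(\hat\Psi_t))$. Together with \eqref{eq:ode} this gives $\partial_t(F_t\circ G_t)=0$. Thus $F_t\circ G_t=\id$ and
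\[
u'_t=G_t^*F_t^*u'_t=G_t^*\hat u_t=u_t
\]
for small $t$. So any two solutions with the same closed initial data agree for a short time.

Finally, suppose two solutions agree on $[0,t_0)$ and are both defined beyond $t_0$. They agree at $t_0$ by continuity, and $d\Psi_{t_0}=0$. Applying the above with their common value at $t_0$ as initial data, and the corresponding $N$ and $V$, shows that they agree slightly beyond $t_0$. Hence they agree wherever both are defined.
\end{proof}

\begin{rmk}
The constants $\gamma$ and $\sigma$ never entered the argument, and $h$ entered the symbol computation only through its first-order part modulo $\Lambda^3_7$. Grigorian's modified coflow is $\partial_t\psi=dh$ with $h=\star d\varphi-\frac72\tau_0\varphi+c\,\varphi$ for a constant $c$. Its first-order part is \eqref{eq:h} with $C=-\frac43$ and $Y=0$. Deleting the dilaton from the proof above therefore also gives the well-posedness theorem of \cite{Grigorian}.
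\end{rmk}

\begin{thebibliography}{99}

\bibitem{Aubin}
T.~Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer Monographs in Mathematics, Springer, Berlin, 1998.

\bibitem{BV}
L.~Bedulli and L.~Vezzoni, \emph{A remark on the Laplacian flow and the modified Laplacian co-flow in $\rG_2$-geometry}, arXiv:2005.03332.

\bibitem{Bryant}
R.~L. Bryant, \emph{Some remarks on $\rG_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, G\"okova, 2006, 75--109.

\bibitem{BX}
R.~L. Bryant and F.~Xu, \emph{Laplacian flow for closed $\rG_2$-structures: short time behavior}, arXiv:1101.2004.

\bibitem{DeTurck}
D.~M. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Finsler}
P.~Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. \textbf{9} (1937), 188--192.

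\bibitem{GMPS}
M.~Garcia-Fernandez, A.~J. Moreno, A.~Payne, and J.~Streets, \emph{A parabolic flow for the large volume heterotic $\rG_2$ system}, arXiv:2512.14317.

\bibitem{Grigorian}
S.~Grigorian, \emph{Short-time behaviour of a modified Laplacian coflow of $\rG_2$-structures}, Adv. Math. \textbf{248} (2013), 378--415.

\bibitem{Hamilton82}
R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hamilton95}
R.~S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem{Hitchin}
N.~Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{Huang}
H.~Huang, \emph{The Cauchy problem for fully nonlinear parabolic systems on manifolds}, arXiv:1506.05030.

\bibitem{KPS}
S.~Karigiannis, S.~Picard, and C.~Suan, \emph{Flows of conformally coclosed $\rG_2$-structures with dilaton}, arXiv:2511.21055.

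\bibitem{LLM}
C.~Li, Y.~Li, and W.~Miao, \emph{Long-time existence and uniqueness of the heterotic $\rG_2$ flow}, arXiv:2609.20360.

\bibitem{WW}
H.~Weiss and F.~Witt, \emph{A heat flow for special metrics}, Adv. Math. \textbf{231} (2012), 3288--3322.

\bibitem{XY}
F.~Xu and R.~Ye, \emph{Existence, convergence and limit map of the Laplacian flow}, arXiv:0912.0074.

\end{thebibliography}

\end{document}
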